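\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\inte}{int}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CAT}{\mathrm{CAT}}

\begin{document}

\title{Unwrapping and the Tameness of Hyperbolic 3--Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

In 1974 Marden \cite{Ma} asked whether every complete hyperbolic
$3$--manifold with finitely generated fundamental group is the interior of
a compact manifold. Thurston \cite{Th} later gave the question a geometric
form: an end which does not flare should be swept out by surfaces of bounded
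area. Both forms were settled in 2004 by Agol \cite{Ag} and by
Calegari--Gabai \cite{CG}. We give a shorter proof.

Throughout, $N=\mathbb{H}^3/\Gamma$ is complete, $\Gamma$ is finitely
generated, and, as in \cite{CG}, we work with orientable manifolds. Let $P$
be a union of disjoint horoball neighborhoods of the cusps, and let
$N_0=N\setminus\inte(P)$. On a first reading one may take $P=\emptyset$, so
that all the surfaces below are closed.

\begin{definition}
An end $\E$ of $N_0$ is \emph{tame} if it has a closed neighborhood
$F\times[0,\infty)$ meeting $\partial N_0$ in $\partial F\times[0,\infty)$,
with $F$ a compact surface. Adding the vertical rays of $P$ which issue from
this neighborhood gives a set $U_P\cong\inte(F)\times[0,\infty)$. The end is
\emph{simply degenerate} if, moreover, there are proper maps
$f_i:\inte(F)\to U_P$ which induce $\CAT(-1)$ path metrics, leave every
compact set, and are properly homotopic in $U_P$ to homeomorphisms onto
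$\inte(F)\times 0$. A sequence of subsets of $N_0$ \emph{exits} $\E$ if each
neighborhood of $\E$ contains all but finitely many of them.
\end{definition}

Our goal is the main theorem of \cite{CG}, in the form which allows cusps.

\begin{theorem}\label{degenerate}
If a sequence of closed geodesics exits the end $\E$ of $N_0$, then $\E$ is
simply degenerate.
\end{theorem}

We obtain with it the answers to the questions of Marden and Thurston.

\begin{theorem}\label{marden}
$N$ is homeomorphic to the interior of a compact $3$--manifold, and each end
of $N_0$ is geometrically finite or simply degenerate.
\end{theorem}

Bonahon \cite{Bo} proved these theorems for freely indecomposable $\Gamma$,
and Canary \cite{Ca} showed that Thurston's form of the question follows
from Marden's. The shortest complete proof we know of is Soma's \cite{Som}.
It replaces the shrinkwrapped surfaces of \cite{CG} by ruled ones, and is
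written for $P=\emptyset$. Bowditch \cite{Bow} gives a detailed account, and
Choi \cite{Ch} a variant of Agol's approach.

The proofs of Agol, Calegari--Gabai and Soma have three things in common.
They enclose a geodesic link in a compact submanifold by the theory of end
reductions \cite{BT,My}. They need a certain cover of this submanifold to be
tame, which rests on Thurston's hyperbolization theorem. Finally, they join
distant surfaces to a fixed compact set by interpolation \cite{CM,Sou}. We
need none of these, nor the singular Thurston norm used in \cite{CG}. The
first two are replaced by an elementary construction, which we call
\emph{unwrapping}.

\begin{theorem}[Unwrapping]\label{unwrap}
Let $Y$ be a complete $3$--manifold of nonpositive curvature with $\pi_1(Y)$
finitely generated. Let $\Delta$ be a link of closed geodesics with a closed
tubular neighborhood $T$ on which the metric is hyperbolic. Let $B\subset Y$
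be a closed connected submanifold with $T\subset\inte(B)$, such that
$\pi_1(B\setminus\Delta)$ is finitely generated and $\pi_1(B)\to\pi_1(Y)$ is
onto. Then there are a complete $3$--manifold $M$ of nonpositive curvature
and a homotopy equivalence $p:M\to Y$ such that
\begin{enumerate}
\item $p$ is a covering over $Y\setminus\inte(T)$;
\item $M$ contains an isometric copy of $B$, on which $p$ is the identity;
\item $\pi_1(M\setminus\Delta)$ is finitely generated, where $\Delta$ now
denotes the link in this copy.
\end{enumerate}
\end{theorem}

From it we derive the following statement, which carries all the work.

\begin{theorem}\label{main}
If a sequence of closed geodesics exits the end $\E$ of $N_0$, then $\E$ is
tame. Its cross section is homeomorphic to the component facing $\E$ of the
frontier of a relative core.
\end{theorem}

In outline, let $\alpha$ be a fixed disk--busting geodesic link, let $\delta$
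be a closed geodesic far out in $\E$, and unwrap $\Delta=\alpha\cup\delta$
with $B$ very large. By the core theorem for $M\setminus\Delta$, some core of
$M$ contains $\Delta$. The component $S$ of its frontier which faces the end
is incompressible in $M\setminus\alpha$. We pull $S$ tight twice. In the
complement of $\alpha$ it lands in a fixed compact set. In the complement of
$\Delta$ it lands far out, but still in $B$. The two positions are homotopic
in $M\setminus\alpha$ by construction, so no interpolation is needed, and
they give a long product region in $N$.

Several ideas are borrowed. The use of a disk--busting geodesic is due to
Canary \cite{Ca}. Approximating $N$ by branched covers with the same
fundamental group is Agol's idea \cite{Ag}. Holding a surface back with a
distant geodesic, and detecting this with a ray, comes from \cite{CG}.
Straightening in place of minimizing follows \cite{Som}, and comparing a
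distant surface with a nearby one follows \cite{Sou}. Our walls are a form of
the bounded diameter lemma of Thurston and Bonahon, and the passage from
homotopic singular surfaces to products is as in \cite{Bo}. What is new is
the construction of $M$ from a finite complex, and the use of a core of
$M\setminus\Delta$ in two positions.

The proof of Theorem \ref{main} uses no earlier case of the tameness theorem.
To pass from it to $\CAT(-1)$ surfaces we quote Canary's 1993 theorem on
manifolds already known to be tame. That theorem relies on \cite{Bo}, and it
is used only in \S\ref{last}.

We collect tools in \S\ref{tools} and prove Theorem \ref{unwrap} in
\S\ref{unwrapping}. Cores are the subject of \S\ref{cores} and walls of
\S\ref{walls}. Theorem \ref{main} is proved in \S\ref{proof}, and the
remaining theorems in \S\ref{last}.

\begin{notation}
A subset $Q$ of a Riemannian manifold is \emph{convex} if each path in $Q$ is
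homotopic in $Q$, rel endpoints, to a geodesic. Edges of triangulations may
be loops. Homotopies of surfaces with boundary are homotopies of maps of
pairs.
\end{notation}

\section{Topological and Geometric Tools}\label{tools}

\subsection{Results from the literature}

Besides the loop theorem, the Margulis lemma and standard surface topology,
we use three classical theorems.

\begin{theorem}[Core theorem \cite{Sc,Mc}]\label{core}
Let $Y$ be a connected irreducible $3$--manifold with nontrivial, finitely
generated fundamental group. Let $Z\subset\partial Y$ be a finite disjoint
union of tori and compact $\pi_1$--injective annuli. Then there is a compact
submanifold $K$ with $K\cap\partial Y=Z$ whose inclusion in $Y$ is a homotopy
equivalence.
\end{theorem}

Suppose $\partial Y$ consists of finitely many tori and $\pi_1$--injective
open annuli, and $Z$ consists of all the tori and one essential annulus in
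each open annulus. Then we call $K$ a \emph{relative core}. The manifold
$N_0$ has one, and if $\Gamma$ is nonelementary, each component of its
frontier has negative Euler characteristic \cite{Mc,Bo}.

\begin{theorem}[Annulus theorem \cite{W1,CF}]\label{annulus}
Let $K$ be a compact $3$--manifold and $c\subset\partial K$ a simple closed
curve which is nontrivial in $K$. Suppose $c$ is homotopic in $K$ into a
$\pi_1$--injective annulus or torus $Z\subset\partial K\setminus c$. Then a
properly embedded annulus joins $c$ to a curve in $Z$.
\end{theorem}

Let $S$ be compact and connected with $\chi(S)<0$. A map
$(S,\partial S)\to(Y,\partial Y)$ is \emph{essential} if it is
$\pi_1$--injective and takes no essential arc to an arc homotopic rel
endpoints into $\partial Y$.

\begin{theorem}[Freedman--Hass--Scott, Waldhausen]\label{FHS}
Let $Y$ be irreducible with $\pi_1$--injective boundary.
\begin{enumerate}
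\item An essential map $f:(S,\partial S)\to(Y,\partial Y)$ which is homotopic
to a proper embedding is homotopic to one with image in any given
neighborhood of $f(S)$.
\item Disjoint, homotopic, essential proper embeddings of $S$ in $Y$ cobound
a product $S\times[0,1]$ which meets $\partial Y$ in $\partial S\times[0,1]$.
\item A properly embedded surface in $S\times(0,1)$ whose inclusion is a
homotopy equivalence of pairs is isotopic to a level.
\end{enumerate}
\end{theorem}

Part (1) is the embedding theorem of \cite[\S5 and \S7]{FHS}, applied in a
metric which is very large outside the neighborhood; see
\cite[Lemme 1.22]{Bo}. Parts (2) and (3) are in \cite[\S5 and \S3]{W2}.

\subsection{Straight surfaces}

Let $X$ be a complete $3$--manifold of nonpositive curvature. Its universal
cover is $\R^3$, so $X$ is aspherical and irreducible. Every path is
homotopic rel endpoints to a unique geodesic, so connected convex subsets are
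$\pi_1$--injective.

A map of a triangulated surface to $X$ can be \emph{straightened} by a
homotopy fixing the vertices. Make the edges geodesic, then fill each
triangle with the geodesics from one vertex to the opposite side. Such a
triangle either lies in a geodesic, or is a ruled surface whose curvature is
at most that of $X$. By Gauss--Bonnet its total curvature is at least $-\pi$.
Hence
\begin{equation}\label{area}
\parbox{0.8\textwidth}{the part of a straight triangle lying where $X$ has
curvature $\le-\frac12$ has area at most $2\pi$.}
\end{equation}

\begin{lemma}[Polygons stay close]\label{polygon}
Let $\gamma$ be a closed geodesic of length $\ell$ in $X$, let
$R>2\pi(k+1)/\ell$, and suppose the curvature is $\le-\frac12$ on the
$R$--neighborhood of $\gamma$. Then this neighborhood meets every closed
geodesic polygon with at most $k$ sides which is homotopic to a nonzero power
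of $\gamma$.
\end{lemma}

\begin{proof}
Realize the homotopy by a straight annulus with at most $k+1$ triangles, and
lift it to the cover with group $\langle\gamma\rangle$. Suppose the polygon
misses the neighborhood. For almost every $r\in(0,R)$, the points of the
annulus at distance $r$ from the closed lift of $\gamma$ include an essential
curve. Its length is at least $\ell$. By the coarea formula the annulus has
area at least $R\ell$ in the neighborhood, contrary to \eqref{area}.
\end{proof}

\subsection{Deforming metrics}

The next two lemmas are standard; compare \cite[Lemma 5.5]{Ca} and \cite{GT}.

\begin{lemma}[Making geodesics simple]\label{simple}
Given finitely many distinct primitive closed geodesics in $N$, the metric
can be changed in an arbitrarily small neighborhood of them, keeping the
curvature $\le-\frac12$, so that they are homotopic in that neighborhood to
disjoint simple closed geodesics near which the new metric is hyperbolic.
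\end{lemma}

\begin{proof}
Near each of the finitely many multiple points, the curves are diameters of a
small ball. Move the middle third of each diameter by an isometry close to
the identity, so that the moved segments are disjoint. Surround the outer
thirds by disjoint thin cylinders. On each cylinder choose an embedding
$\psi$, $C^3$--close to the identity, which is the given isometry near the
inner end and the identity near the outer end. Replace the metric $g$ there
by $\beta\,\psi_*g+(1-\beta)g$, where $\beta$ is a fixed cutoff equal to $1$
near the axis and $0$ near the side. The $\psi$--image of the axis is then a
geodesic with a hyperbolic neighborhood. As the isometries tend to the
identity, the new metric tends to $g$ in $C^2$.
\end{proof}

\begin{lemma}[Metrics on tubes]\label{tube}
Let $T$ be a closed hyperbolic tube about a closed geodesic $\gamma$, and let
$\hat T$ be a connected cover of $T\setminus\gamma$.
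\begin{enumerate}
\item $\hat T$ has a complete metric of nonpositive curvature which agrees
with the hyperbolic one near its boundary.
\item If some power of the meridian lifts to a loop, the same is true of the
branched cover of $T$ obtained by adding an axis to $\hat T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider metrics $dr^2+a(r)^2d\theta^2+b(r)^2dz^2$. They are invariant under
screw motions. Their sectional curvatures lie between the extremes of
$-a''/a$, $-b''/b$ and $-a'b'/ab$, so are nonpositive if $a$ and $b$ are
convex and nondecreasing. The hyperbolic metric has $a=\sinh r$ and
$b=\cosh r$ for $0\le r\le\rho$. Let $\bar a,\bar b$ agree with these on
$[\rho/2,\rho]$ and continue along their tangent lines to the left. Note that
$\bar a(0)<0$.

For (1), let $r$ range over $(-\infty,\rho]$, and take $a=\max(\bar a,c)$ and
$b=\max(\bar b,c)$ for a small $c>0$. For (2), let $k$ be the least positive
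power which lifts, and take $a=\max(\bar a,k^{-1}\sinh r)$ and $b=\cosh r$ on
$[0,\rho]$. In both cases smooth the functions, keeping them convex.
\end{proof}

Applying (1) with $\hat T=T\setminus\gamma$ will be called \emph{drilling}
$\gamma$.

\section{Unwrapping}\label{unwrapping}

\begin{proof}[Proof of Theorem \ref{unwrap}]
By the core theorem $\pi_1(Y)$ is finitely presented. So the kernel of
$\pi_1(B)\to\pi_1(Y)$ is normally generated by finitely many loops, which we
take in $B\setminus T$. Attach a disk to $B$ along each of them, obtaining a
space $B^+$. The inclusion of $B$ extends to a map $j:B^+\to Y$ which is an
isomorphism on $\pi_1$. By transversality we may assume that each attached
disk meets $j^{-1}(T)$ in finitely many subdisks, mapped homeomorphically to
meridian disks of $T$.

Let $B'=B^+\setminus j^{-1}(\inte(T))$. This is $B\setminus\inte(T)$ with
finitely many compact planar surfaces attached, so it is connected and
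$\pi_1(B')$ is finitely generated. Let $M'$ be the cover of
$Y\setminus\inte(T)$ with group $j_*\pi_1(B')$. Then $j$ lifts to a
$\pi_1$--surjective map $\hat\jmath:B'\to M'$, which embeds
$B\setminus\inte(T)$ isometrically.

Each component of $\partial M'$ covers a component of $\partial T$. Attach to
it the corresponding piece from Lemma \ref{tube}, adding an axis whenever a
power of the meridian lifts. If the meridian itself lifts, the piece is an
unbranched cover of the tube and we keep its hyperbolic metric. The result is
a complete manifold $M$ of nonpositive curvature with a map $p:M\to Y$
satisfying (1). The meridians of $\partial T\subset B'$ and the boundaries of
the deleted subdisks lift to loops, so $\hat\jmath$ extends to a map
$B^+\to M$ lifting $j$. This gives (2).

Both $M$ and $M\setminus\Delta$ are obtained from $M'$ by attaching collars,
and disk bundles over lines or circles. So $\pi_1(M')$ maps onto the
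fundamental group of each, which gives (3). It also shows that the first map
in
\[
\pi_1(B^+)\longrightarrow\pi_1(M)\xrightarrow{\ p_*\ }\pi_1(Y)
\]
is onto. The composition is an isomorphism, so $p_*$ is one too. As $M$ and
$Y$ are aspherical, $p$ is a homotopy equivalence.
\end{proof}

\section{Cores}\label{cores}

We will meet two cores of the same manifold, and need to compare them. The
following is a weak relative form of the uniqueness theorem of \cite{MMS}.

\begin{lemma}[Comparing cores]\label{compare}
Let $C$ be a relative core of $Y$, and let $U$ be the closure of a component
of $Y\setminus C$. Then $F=U\cap C$ is connected and $U$ has exactly one end
$e$. If $S$ is the component facing $e$ of the frontier of another relative
core, then $S$ is homeomorphic to $F$. If $S$ is $\pi_1$--injective in $Y$,
the homeomorphism can be chosen so that the two inclusions induce conjugate
maps to $\pi_1(Y)$.
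\end{lemma}

\begin{proof}
By excision $H_*(U,F)=0$, so $F$ is connected. Since $\partial U$ deformation
retracts to $F$, Poincar\'e duality gives $H^*_c(U)=0$. Therefore
\[
H^*(F)\cong H^*(U)\cong\varinjlim H^*(U\setminus Z),
\]
where $Z$ runs over compact sets. Degree $0$ shows that $U$ has one end, and
degree $1$ shows that $b_1(F)$ depends only on $e$. The components of
$\partial F$ correspond to the ends of $\partial Y$ which tend to $e$. Hence
$S\cong F$.

The same argument applies to a component $\hat U$ of the preimage of $U$ in
any cover of $Y$. Thus $\hat U$ has one end, and the preimage of $F$ in it is
connected. Using the universal cover, we see that $\pi_1(F)$ and $\pi_1(U)$
have the same image in $\pi_1(Y)$.

Let $V$ be a connected closed neighborhood of $e$ which has compact frontier
and misses both cores. Let $\Lambda$ be the image of $\pi_1(V)$ in
$\pi_1(Y)$, and pass to the cover with group $\Lambda$. There $V$ lifts to a
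closed noncompact subset of some $\hat U$, with compact frontier. As $\hat U$
has one end, the rest of $\hat U$ is relatively compact, and so $\hat U\to U$
has only one sheet.

It follows that $\pi_1(F)$ has image $\Lambda$, and likewise so does
$\pi_1(S)$. Corresponding components of $\partial F$ and $\partial S$ give the
same conjugacy class in $\Lambda$, since both slide along $\partial Y$ to the
same curve in $V$. If $S$ is $\pi_1$--injective, we get a surjection
$\pi_1(F)\to\Lambda\cong\pi_1(S)$ respecting the boundary classes. Surface
groups are Hopfian, so it is an isomorphism. By Nielsen's theorem it is
induced by a homeomorphism.
\end{proof}

\begin{lemma}[Busting disks and annuli]\label{bust}
If $\Gamma$ is nonelementary, it contains a finite set $\mathcal{A}$ of
loxodromic elements with the following property. Let $K$ be a compact
$3$--manifold with $\pi_1(K)=\Gamma$, and let $\alpha\subset\inte(K)$ be a
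link such that each element of $\mathcal{A}$ is represented by a power of a
component. Let $A\subset K\setminus\alpha$ be a properly embedded disk, or a
properly embedded annulus which is $\pi_1$--injective in $K$. Then
$\partial A$ bounds a disk, respectively an annulus, in $\partial K$.
\end{lemma}

\begin{proof}
Let $g_0=1,g_1,\dots,g_k$ generate $\Gamma$. Choose a loxodromic $g\in\Gamma$
whose fixed points satisfy $g_i(g^+)\ne g^-$ for all $i$. For large $q$ the
generators $s_i=g^qg_i$ all map a small closed disk about $g^+$ into its
interior. So the elements $s_i$ and $s_is_j$ are loxodromic. Let
$\mathcal{A}$ consist of them.

Since $A$ misses $\alpha$, each element of $\mathcal{A}$ fixes a vertex of
the tree dual to $A$. By Serre's lemma \cite[I.6.5]{Se}, so does $\Gamma$.
Thus $A$ separates $K$, and $\pi_1(A)\to\pi_1(K_1)$ is an isomorphism for one
of the two pieces $K_1$. The total genus of $\partial K_1$ is at most
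$b_1(K_1)$. So the component of $\partial K_1$ containing $A$ is a sphere if
$A$ is a disk, and a torus if $A$ is an annulus. The complement of $A$ in it
is the required surface.
\end{proof}

\section{Walls}\label{walls}

Fix a relative core $C$ of $N_0$. The \emph{depth} of a point of $N$ is its
distance from $N_0$. A rank one cusp has horospherical coordinates
$S^1\times\R\times[0,\infty)$, the last being depth. A \emph{slab} is a subset
$S^1\times J\times[0,\infty)$ with $J$ a compact interval. Slabs are convex.

\begin{definition}
A \emph{block} is a connected submanifold $L\subset N$ containing $C$, such
that
\begin{enumerate}
\item $L\cap N_0$ is compact and connected;
\item no component of $N_0\setminus L$ is relatively compact;
\item $L$ contains each rank two cusp, and meets each rank one cusp in a slab.
\end{enumerate}
\end{definition}

Any compact set, and any block, lies in the interior of a block.

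\begin{lemma}[Walls exist]\label{wall}
There is $\mu\in(0,1)$ with the following property. For each block $L$ and
each $\eta>0$, there are a block $L'\supset L$ and a smooth function
$\phi:N\to[0,1]$ such that
\begin{enumerate}
\item $\phi=0$ near $L$, and $\phi=1$ near $N\setminus\inte(L')$;
\item $|\nabla\phi|\le\eta$ at depth $\le1$;
\item for all but countably many $t\in(0,1)$, any path in $\phi^{-1}(t)$
whose part at depth $\le 1$ has length less than $\mu$ lies in a
\emph{pocket}, meaning an embedded round ball or a slab contained in
$\inte(L')\setminus L$. If the path reaches depth $1$, the pocket is a slab.
\end{enumerate}
\end{lemma}

We call $L'\setminus L$ the \emph{wall} of $L$.

\begin{proof}
The Margulis lemma gives $\mu\in(0,1)$ and a locally finite family of compact
tubes, at mutual distance greater than $1$, such that each point of depth
$\le1$ outside the tubes is the center of an embedded $\mu$--ball.

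Given a compact set $Z$, add to it the tubes within distance $1$ of it. The
$1$--neighborhood of the resulting set meets no further tube. So there is a
smooth function to $[0,1]$, with gradient at most $2$, which is $0$ on $Z$,
is $1$ off a compact set, and is constant on each tube. Repeat with larger
and larger $Z$, so that the gradients have disjoint supports, and average.
This gives a function $\psi$ with the same properties and
$|\nabla\psi|\le\eta$.

Say that a block \emph{surrounds} $L$ if its interior contains $L$ and all
$\mu$--balls centered at depth $\le1$ which meet $L$. Let $L^+$ surround $L$,
and take $Z$ to be the part of $L^+$ at depth $\le2$. Let $r:N\to N$ be a
smooth map which fixes points of depth $\le 1$ and moves the others
vertically to depth $\le2$. Put $\phi=\psi\circ r$. Then $\phi=0$ on $L^+$,
and $\phi=1$ outside some block $L^{++}$. Let $L'$ surround $L^{++}$.

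In (3), exclude the values of $\psi$ on the tubes. A path which reaches depth
$1$ is too short to leave $P$. It therefore lies in a component of
$P\cap(L^{++}\setminus L^+)$, whose closure is a slab. Any other path lies in
the $\mu$--ball about its initial point.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Choices depending only on the end}

There are infinitely many closed geodesics, so $\Gamma$ is nonelementary. Let
$U$ be the closure of the component of $N_0\setminus C$ containing $\E$, and
let $F=U\cap C$.

Fix a triangulation of $F$. If $F$ is $\pi_1$--injective in $N$, fix also a
closed edge path $\kappa_F$ representing a loxodromic element, and let $m$ be
its number of edges. Otherwise put $m=1$. Let $n$ be at least the number of
triangles. Take $n$ so large that every nontrivial, nonperipheral simple
closed curve in $F$ is a single edge of some triangulation with at most $n$
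triangles. This is possible because there are finitely many such curves up to
homeomorphism.

Let $\alpha$ be the union of the closed geodesics which carry the elements of
$\mathcal{A}$ and, if it is defined, $\kappa_F$. Shrink $P$ so that $\alpha$
and the exiting geodesics lie in $\inte(N_0)$. This changes $N_0$, $C$ and
$F$ only by collars. Make $\alpha$ a geodesic link by Lemma \ref{simple}. Let
$\ell$ be the length of its shortest component, and fix
$R>2\pi(2m+1)/\ell$. Let $L_0$ be a block whose interior contains the
$R$--neighborhood of $\alpha$ and the set where the metric was changed.

For a block $L_j$, we write $L_j'$ and $\phi_j$ for the output of
Lemma \ref{wall} with $\eta=\mu/4\pi n$.

\subsection{Long product regions}

\begin{proposition}\label{product}
For every block $L_1\supset L_0'$ there is an embedded
$F\times[0,1]\subset N_0$, meeting $\partial N_0$ in
$\partial F\times[0,1]$, such that $F\times0\subset L_0'$, while $F\times1$
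misses $L_1$ and separates $L_1$ from $\E$.
\end{proposition}

\begin{proof}
\emph{Step 1: Unwrapping.}
Choose one of the exiting geodesics in $U\setminus L_1'$. By
Lemma \ref{simple}, change the metric near it to obtain a simple geodesic
$\delta$. Let $\Delta=\alpha\cup\delta$, and let $T\subset\inte(N_0)$ be a
thin hyperbolic tubular neighborhood of $\Delta$. Choose a block
$L_2\supset L_1'$ whose interior contains $T$ and the set where the metric was
changed. We have
\[
L_0\subset L_0'\subset L_1\subset L_1'\subset L_2\subset L_2',
\]
and the three walls miss $T$ and carry the original hyperbolic metric.

Let $B$ be the union of $P$ and a block whose interior contains $L_2'$. Apply
Theorem \ref{unwrap} to $N$ with its new metric, and regard $B$ as a subset of
both $N$ and $M$. Put $M_0=M\setminus\inte(P)$. Then $C$ is a relative core of
$M_0$. Let $e$ be the end of $M_0$ faced by $F$.

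Call a proper ray in $\inte(N_0)$ \emph{good} if it exits $\E$ and meets
$L_2'$ in an initial segment. By Theorem \ref{unwrap}(1), a good ray lifts to
a proper ray in $M_0$ which meets $L_2'$ in the same segment. The last point
of the segment lies in $U\cap L_2'$, so it is on the $F$ side of $C$ in $M_0$
as well. Hence the lift exits $e$.

The interior of $M_0\setminus\inte(T)$ is homeomorphic to $M\setminus\Delta$,
which is irreducible by drilling and has finitely generated fundamental
group. Apply Theorem \ref{core} to $M_0\setminus\inte(T)$, with
$Z=(C\cap\partial P)\cup\partial T$, and add $T$ to the resulting core. We
get a relative core $K\supset T$ of $M_0$ such that
$K\setminus\alpha\to M_0\setminus\alpha$ is also a homotopy equivalence. Let
$S$ be the component of the frontier of $K$ facing $e$. It separates $\Delta$
from $e$, and $S\cong F$ by Lemma \ref{compare}.

\medskip
\noindent\emph{Step 2: $S$ is essential.}
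We claim that in $M\setminus\alpha$, and hence also in $M\setminus\Delta$:
\begin{itemize}
\item[(a)] $S$ is $\pi_1$--injective;
\item[(b)] a simple closed curve in $S$ which is homotopic into $P$ is
trivial or peripheral in $S$;
\item[(c)] no essential arc in $S$ is homotopic rel endpoints into $P$.
\end{itemize}
Note that the components of $\partial S$ are nontrivial in $\Gamma$.

If (a) fails, the loop theorem gives a compressing disk for $S$ in
$K\setminus\alpha$. By Lemma \ref{bust} its boundary bounds a disk in
$\partial K$. That disk contains no component of $\partial S$, so it lies in
$S$, a contradiction.

For (b), let $c$ be a nontrivial such curve. Theorem \ref{annulus}, applied to
the exterior of $\alpha$ in $K$, gives an annulus from $c$ to
$K\cap\partial P$. Its end on $\partial P$ is essential there by (a), so the
annulus is $\pi_1$--injective in $K$. By Lemma \ref{bust}, some annulus in
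$\partial K$ joins $c$ to $\partial P$. It must contain components of
$\partial S$, and these are parallel to $c$ in it. The nearest one shows that
$c$ is peripheral in $S$.

For (c), the boundary loops at the two ends of an essential arc, joined by
that arc, do not commute in $\pi_1(S)$. But cusp groups are abelian, so (c)
follows from (a).

Now choose a triangulation of $S$ with at most $n$ triangles, and a closed
edge path $\kappa$, as follows.
\begin{itemize}
\item[(A)] If $S$ is not $\pi_1$--injective in $M$, the loop theorem gives a
simple closed curve $\kappa$ which is nontrivial in $S$ and trivial in $M$.
It is not peripheral. Make it a single edge.
\item[(B)] Otherwise, transfer the triangulation of $F$ and the path
$\kappa_F$ to $S$ by Lemma \ref{compare}. Then $\kappa$ has $m$ edges, and is
homotopic in $M$ to a nonzero power of a component of $\alpha$.
\end{itemize}

\medskip
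\noindent\emph{Step 3: Straightening and trimming.}
We carry out the next construction twice. The first time
$X=M\setminus\alpha$, and we use the wall of $L_0$. The second time
$X=M\setminus\Delta$, and we use the walls of $L_1$ and $L_2$. Each time $X$
has the drilled metric, which agrees with that of $M$ off $T$. Extend
$\phi_j$ from $L_j'$ over $M$ by the value $1$.

Push $\partial S$ vertically to depth $1$ and straighten, obtaining
$f:(S,\partial S)\to(X,P)$. By convexity $f(\partial S)$ has depth $\ge1$. By
\eqref{area}, $f$ has area at most $2\pi n$ in each wall. By the coarea
formula, the length of the part of $f\bigl((\phi_jf)^{-1}(t)\bigr)$ at depth
$\le1$, counted with multiplicity, has average at most $2\pi n\eta=\mu/2$ over
$t\in(0,1)$. So by Sard's theorem we can choose $t_j$ such that
$(\phi_jf)^{-1}(t_j)$ is a compact $1$--manifold, transverse to the
triangulation, and Lemma \ref{wall}(3) applies to each component $c$. Thus
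$f(c)$ lies in a pocket $Q_c$, which is a slab if $c$ is an arc.

By (a), (b) and (c), each $c$ cuts off from $S$ a piece $D_c$ which is a
disk, a half-disk along $\partial S$, or a collar of a component of
$\partial S$. As $\chi(S)<0$, this piece is unique, and any two pieces are
nested or disjoint. Removing the maximal pieces leaves a connected subsurface
$S'$ which carries $\pi_1(S)$ and crosses none of the chosen levels. So for
each wall in use, $S'$ is either \emph{inside} it ($\phi_jf\le t_j$ on $S'$)
or \emph{outside} it ($\phi_jf\ge t_j$ on $S'$).

Define $f'$ to agree with $f$ on $S'$ and to map each maximal $D_c$ into
$Q_c$. If $D_c$ is a disk, this is possible because $Q_c$ is
$\pi_1$--injective. Otherwise $Q_c\subset P$, and we compose $f$ with a
retraction of $D_c$ to $c$. In particular $f'(\partial S)\subset P$. Only
pockets which meet $f(S')$ are used. Therefore
\begin{equation}\label{zone}
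\parbox{0.8\textwidth}{$f'(S)\subset\inte(L_j')$ if $S'$ is inside the wall
of $L_j$, and $f'(S)\cap L_j=\emptyset$ if $S'$ is outside it.}
\end{equation}

The maps $f$ and $f'$ are homotopic as maps to $(X,P)$. To see this, note that
a nontrivial deck transformation of the universal cover of $X$ preserves at
most one of the horoballs over $P$. Indeed, its displacement function is
convex, and on an invariant horoball it tends to $0$ with depth and is a
positive constant on the boundary. Now take equivariant lifts of $f$ and $f'$
which agree over $S'$. They send each boundary line of the universal cover of
$S$ into the same horoball. Horoballs are convex, so the geodesic homotopy
between the lifts descends to a homotopy of pairs.

\medskip
\noindent\emph{Step 4: Locating $S'$.}
Let $L=L_0$ in the first construction and $L=L_2$ in the second. So $L$
contains the drilled tubes and the $R$--neighborhood of $\alpha$. We claim
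that $S'$ is inside the wall of $L$.

Suppose it is outside. The loop $\kappa$ is neither trivial nor a power of a
peripheral loop, so it meets $S'$. Each of its excursions from $S'$ lies in a
maximal piece $D_c$, and is homotopic rel endpoints into $c$. Since $Q_c$ is
convex, the image of the excursion is homotopic rel endpoints to a geodesic in
$Q_c$. Replace it by that geodesic. An excursion containing no vertex is
already geodesic, and so is unchanged. Thus $f(\kappa)$ is homotopic in $X$ to
a geodesic polygon which misses $L$ and has at most two corners for each
vertex of $\kappa$. Since it misses the drilled tubes, it is also a geodesic
polygon in $M$.

In case (B) this contradicts Lemma \ref{polygon}, applied in $M$ with $k=2m$.
In case (A) the polygon has at most two sides and lifts to a closed polygon in
the universal cover of $M$. By uniqueness of geodesics it is constant, or one
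segment traversed back and forth. So it is trivial in $X$, contrary to (a).
This proves the claim.

In the second construction, $S'$ is also outside the wall of $L_1$. For there
is a good ray which starts on $\delta$, is otherwise disjoint from $\Delta$,
and misses $L_1'$. Its lift is proper in $X$, misses $P$, and has odd
intersection number with $S$. So the lift meets $f'(S)$. Hence $f'(S)$ is not
contained in $L_1'$, and we apply \eqref{zone}.

\medskip
\noindent\emph{Step 5: The product.}
Compose the two maps $f'$ with the vertical retraction $M\to M_0$. We obtain
two maps homotopic to $S$ in $(M_0\setminus\alpha,\partial M_0)$. By Step 4
and \eqref{zone}, their images lie in $\inte(L_0')$ and in
$\inte(L_2')\setminus L_1$. These sets are disjoint, and $S$ is essential by
Step 2. By Theorem \ref{FHS}(1) and (2), the maps are homotopic to embedded
surfaces $\Sigma_0\subset L_0'$ and $\Sigma_1\subset L_2'\setminus L_1$ which
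cobound a product $\Pi\cong F\times[0,1]$ in $M_0$.

Each component of $M_0\setminus L_2'$ contains a point of $B$ just outside
$L_2'$. A proper ray in $N_0\setminus L_2'$ starts from that point, and it
lifts to a proper ray in the component. Since $\Pi$ is compact and its
frontier lies in $L_2'$, it meets no such component. So $\Pi\subset L_2'$, and
$\Pi$ is a subset of $N_0$.

Finally, $\Sigma_1$ separates $N_0$, because it misses $C$, which carries
$H_1(N_0)$. Take a good ray starting on $\alpha$ and otherwise disjoint from
it. Its lift has odd intersection number with $S$, hence with $\Sigma_1$. All
the intersections with $\Sigma_1$ lie on the initial segment, so the same
count holds in $N_0$. Thus $\Sigma_1$ separates $\alpha$, and with it $L_1$,
from $\E$.
\end{proof}

\subsection{Stacking the products}

Apply Proposition \ref{product} to a sequence of blocks exhausting $N$. We get
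products $\Pi_i$ whose inner ends lie in $L_0'$, and whose outer ends
$\Sigma^i$ exit $\E$ and separate $L_0'$ from $\E$. Pass to a subsequence so
that $\Sigma^{i+1}$ is disjoint from $\Sigma^i$ and lies on its $\E$ side.

Then $\Sigma^i$ separates the two ends of $\Pi_{i+1}$. It is connected and
misses those ends, so it lies in $\Pi_{i+1}$ and projects with degree one to
$F$. Since $\Sigma^i\cong F$, this projection is a homotopy equivalence of
pairs. By Theorem \ref{FHS}(3), the region between $\Sigma^i$ and
$\Sigma^{i+1}$ is a product. The union of these regions is a closed
neighborhood $F\times[0,\infty)$ of $\E$. This proves
Theorem \ref{main}.\qed

\section{Proof of Theorems \ref{degenerate} and \ref{marden}}\label{last}

An end of $N_0$ is \emph{geometrically finite} if it has a neighborhood
disjoint from the convex core. Such ends are tame \cite{Ma,Th}. We quote two
further results.

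\begin{theorem}[Bonahon {\cite[\S2]{Bo}}]\label{bonahon}
If $P$ is small enough, every end of $N_0$ which is not geometrically finite
is exited by a sequence of closed geodesics.
\end{theorem}

\begin{theorem}[Canary \cite{Ca}]\label{canary}
If $N$ is homeomorphic to the interior of a compact $3$--manifold, then each
end of $N_0$ is geometrically finite or simply degenerate.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{marden}]
The elementary case is classical. Otherwise, by Theorems \ref{bonahon} and
\ref{main}, each of the finitely many ends of $N_0$ is tame. So
$N\cong\inte(N_0)$ is the interior of a compact manifold. The second assertion
now follows from Theorem \ref{canary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degenerate}]
Closed geodesics lie in the convex core, so $\E$ is not geometrically finite.
By Theorem \ref{marden} it is simply degenerate.
\end{proof}

\begin{remark}
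By Theorem \ref{main}, the exiting $\CAT(-1)$ surfaces have the topological
type of $\inte(F)$. Being homotopic to a level of the end, they homologically
separate the core from $\E$. This recovers \cite[Theorem 0.9]{CG}. As noted
there, topological tameness of a nonorientable manifold follows from that of
its orientation cover by \cite{Tu}.
\end{remark}

\end{document}
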